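\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bv}{\mathbf v}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Enhanced dissipation near degenerate shear flows]{Enhanced dissipation for the Navier--Stokes equations near shear flows with degenerate critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
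\begin{abstract}
We study the two-dimensional Navier--Stokes equations near a spectrally stable periodic shear flow whose critical points have arbitrary finite order. If $m$ is the largest order, the linearized flow dissipates the $x$-dependent part of the vorticity at the sharp rate $\nu^{m/(m+2)}$, with a constant independent of $\nu$. Earlier results with critical points required $m=2$. We also obtain inviscid damping and a nonlinear stability estimate.
\end{abstract}
\maketitle

\section{Introduction}
We study perturbations of a shear flow $(u(y),0)$ in the two-dimensional Navier--Stokes equations. The flow is kept steady by the force $(-\nu u'',0)$, and the vorticity of the perturbation solves
\begin{equation}\label{NS}
\begin{gathered}
\pa_t\omega+u\pa_x\omega-u''\pa_x\psi-\nu\Delta\omega=-\nabla\cdot(\bv\omega),\\
\Delta\psi=\omega,\qquad \bv=(-\pa_y\psi,\pa_x\psi),\qquad (x,y)\in(\R/L\Z)\times\T .
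\end{gathered}
\end{equation}
The linearized equation is
\begin{equation}\label{LNS}
\pa_t\omega+u\pa_x\omega-u''\pa_x\psi-\nu\Delta\omega=0 .
\end{equation}
Here $\T=\R/2\pi\Z$, the viscosity $\nu>0$ is small, and $\omega$ is real with mean zero. We write $\langle\omega\rangle$ for the average in $x$, and $\omega_{\neq}=\omega-\langle\omega\rangle$.

The profile $u\in C^\infty(\T)$ is real. Its critical points $y_1,\dots,y_N$ are assumed to have finite \emph{order} $m_j\ge2$, in the sense that
\begin{equation}\label{order}
u(y)=u_j+\alpha_j(y-y_j)^{m_j}+O(|y-y_j|^{m_j+1}),\qquad \alpha_j\ne0 .
\end{equation}
A critical point with $m_j\ge3$ is called \emph{degenerate}. We set $m=\max_jm_j$.

Without the nonlocal term $u''\pa_x\psi$, equation \eqref{LNS} describes a passive scalar, and its decay is well understood. J.~Bedrossian and M.~Coti Zelati \cite{BCZ} found the rate $\nu^{m/(m+2)}$ up to a logarithm. D.~Wei \cite{Wei} obtained it without loss, and M.~Coti Zelati and T.~Drivas \cite{CZD} proved that it cannot be improved. S.~He \cite{He} treated fractional dissipation by a resolvent argument localized at the critical points. See \cite{ABN,He26} for other approaches.

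For the full equation \eqref{LNS}, the known results concern profiles without degenerate critical points. Monotone flows are treated in \cite{GNRS,CWZ,LSZ}. The rate $\nu^{1/2}$ is known for the Kolmogorov flow \cite{IMM,WZZ20,LWZ} and the Poiseuille flow \cite{CZEW,LZZ}; see \cite{LWX} for symmetric convex flows. The work closest to ours is that of R.~Beekie, S.~Chen and H.~Jia \cite{BCJ}. They prove enhanced dissipation, inviscid damping and vorticity depletion for periodic profiles with nondegenerate critical points, under a spectral assumption. The inviscid theory for non-monotone flows \cite{WZZ19,IIJ} also assumes nondegeneracy. Local solutions of the Rayleigh equation near a degenerate point are studied in \cite{BG}.

As far as we know, it has remained open whether \eqref{LNS} has the passive scalar rate when $m\ge3$. The difficulty is that the nonlocal term is not of lower order. For vorticity concentrated at distance $\ell$ from $y_j$, both $(u-u_j)\omega$ and $u''\psi$ scale like $\ell^{m_j}\omega$. If $m_j=2$, then $u''$ is almost constant and the nonlocal term is almost skew-adjoint in $L^2$. If $m_j\ge3$, then $u''$ vanishes at $y_j$ and may change sign. The nonlocal term can then produce enstrophy at the same rate at which we hope to dissipate it. We show that the passive scalar rate holds nevertheless, for every $m$.

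The Fourier mode of \eqref{LNS} with wave number $k\in\frac{2\pi}L\Z\setminus\{0\}$ solves
\begin{equation}\label{mode}
\pa_t\wh\omega_k+ik(u\wh\omega_k-u''\wh\psi_k)=\nu\Delta_k\wh\omega_k,\qquad \Delta_k\wh\psi_k=\wh\omega_k,\qquad \Delta_k=\pa_y^2-k^2 .
\end{equation}
We use the customary assumption that the Rayleigh operator has no unstable eigenvalue and no generalized embedded eigenvalue (compare \cite{WZZ19,BCJ}). Let $Z_c=\{y_j:u_j=c\}$.

\smallskip
\noindent\textbf{Condition $(S_k)$.} If $\Im c\ge0$, and $\psi\in H^1(\T)$ vanishes on $Z_c$ and solves
\begin{equation}\label{Ray}
\Delta_k\psi=\frac{u''\psi}{u-c-i0}\qquad\text{on }\T\setminus Z_c,
\end{equation}
then $\psi=0$.
\smallskip

Our first theorem concerns the linear problem.

\begin{theorem}\label{thm1}
Let $u$ satisfy \eqref{order}. There is $k_0=k_0(u)>0$ with the following property. Let $L>0$, and assume $(S_k)$ for every $k\in\frac{2\pi}L\Z$ with $0<k<k_0$. Then there are $\nu_0,\delta,C>0$, depending only on $u$ and $L$, such that for $\nu\le\nu_0$ and $k\ne0$ the solutions of \eqref{mode} satisfy
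\begin{equation}\label{ED}
\|\wh\omega_k(t)\|\le Ce^{-\delta d_kt}\|\wh\omega_k(0)\|,\qquad t\ge0,\qquad d_k=\nu^{\frac m{m+2}}|k|^{\frac2{m+2}}+\nu k^2,
\end{equation}
and
\begin{equation}\label{ID}
|k|\int_0^\infty\!\!\int_\T a_*|\wh\bv_k|^2\,dy\,dt\le C\|\wh\omega_k(0)\|^2,\qquad a_*(y)=\prod_{j=1}^N\dist(y,y_j)^{m_j-2}.
\end{equation}
The rate is sharp: for each such $\nu$ and $k$, some nonzero solution satisfies $\|\wh\omega_k(t)\|\ge\frac12\|\wh\omega_k(0)\|$ for $0\le t\le\delta/d_k$.
\end{theorem}

\begin{rmk}
If $L\le2\pi/k_0(u)$, the theorem has no spectral assumption. In this form it applies to every nonconstant analytic profile, for instance $u=\sin^my$.
\end{rmk}

\begin{rmk}
As $\nu\to0$, solutions of \eqref{mode} converge in $L^2$ on bounded time intervals. Hence the linearized Euler flow is uniformly bounded in $L^2$ and satisfies the inviscid damping estimate \eqref{ID}. The same limit shows that \eqref{ED} fails if the Rayleigh operator has an unstable eigenvalue.
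\end{rmk}

Our second theorem concerns the nonlinear problem.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, there are $\delta,C>0$, depending only on $u$ and $L$, such that the following holds. If $\nu\le\nu_0$ and $\|\omega(0)\|\le\delta\nu^{\frac{m+1}{m+2}}$, then the solution of \eqref{NS} satisfies
\[
\|\omega(t)\|\le C\|\omega(0)\|,\qquad \|\omega_{\ne}(t)\|\le C\exp\big(-\delta\nu^{\frac m{m+2}}t\big)\|\omega_{\ne}(0)\|,\qquad t\ge0 .
\]
\end{theorem}

\begin{rmk}
We do not claim that the exponent $\frac{m+1}{m+2}$ is optimal. Better thresholds are known for particular flows with $m=2$. Domains with walls are not treated here.
\end{rmk}

The proof starts from the scheme of He \cite{He}. One localizes the resolvent equation according to the critical points and their orders, tests it with a multiplier that follows the sign of $u-c$, and controls the thin layer where $u\approx c$ by the dissipation. Wei's Gearhart--Pr\"uss theorem then gives decay. We run this scheme on every scale of distance to the critical points. This produces weighted norms in which the nonlocal term is bounded uniformly in $\nu$.

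That term is still not small. We invert it by a blow-up argument, which leads to the Orr--Sommerfeld equation on the line with profile $z^{m_j}$. The main observation is that Arnold's energy--Casimir functional \cite{Arn} for this profile is also dissipated by viscosity, whether $m_j$ is even or odd.

Several other ideas are borrowed. Limiting absorption is proved by contradiction in \cite{WZZ19}, and weights depending on the spectral parameter appear in \cite{IIJ,BCJ}. Arnold's functional is applied to a viscous problem in \cite{GS}. The splitting into a passive part and a correction follows \cite{CLWZ,CWZ}, and we estimate the correction by Kato's method of smooth perturbations \cite{Kato}.

Section \ref{sec2} derives both theorems from two resolvent estimates, Propositions \ref{passive} and \ref{main}. These are proved in Sections \ref{sec3} and \ref{sec4}.

\smallskip
\textbf{Notation:} The symbol $\|\cdot\|$ is the $L^2$ norm, and $(f,g)=\int fg$ is the bilinear pairing. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\nu$, $k$ and the spectral parameter $c$, and $A\simeq B$ if also $B\lesssim A$. For an interval $I$, the space $H^{-1}(I)$ is the dual of $H^1_0(I)$. Finally, $(x-i0)^{-1}=\mathrm{p.v.}\,x^{-1}+i\pi\delta_0$ and $\langle z\rangle=(1+z^2)^{1/2}$ for $z\in\R$.

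\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec2}
Complex conjugation exchanges $k$ and $-k$, so we take $k>0$. We need three preparations.

The first is a rescaling. Put
\[
\tau=kt,\qquad \ep=\nu/k,\qquad \sigma=\ep k^2,\qquad \lambda=\ep^{\frac m{m+2}},
\]
so that $d_k=k(\lambda+\sigma)$. On $L^2(\T)$, with domain $H^2(\T)$, define
\[
H=i\ep\pa_y^2+u,\qquad A=iH+\sigma-iu''\Delta_k^{-1},
\]
and write $R(c)=(H-c)^{-1}$. Equation \eqref{mode} becomes $\pa_\tau w+Aw=0$. Note that $(R(c)f,g)=(f,R(c)g)$.

The second is the following theorem.

\begin{theorem}[Wei \cite{Wei}]\label{GP}
Let $T$ be an m-accretive operator on a Hilbert space. Suppose that $\|(T-is)f\|\ge\Lambda\|f\|$ for all $s\in\R$ and $f\in D(T)$. Then $\|e^{-\tau T}\|\le e^{\pi/2-\Lambda\tau}$ for $\tau\ge0$.
\end{theorem}

The third is a family of weights. Fix $r\in(0,1)$ such that the intervals $\{|y-y_j|\le2r\}$ are disjoint and $|u'|\simeq|y-y_j|^{m_j-1}$ on them. Let $\zeta_j$ be a smooth cutoff with values in $[0,1]$, supported in the $j$-th interval and equal to $1$ for $|y-y_j|\le r$. Assume $\ep^{1/(m+2)}\le r$. For $\Im c\ge0$ set
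\begin{equation}\label{ell}
\ell_j=\min\Big\{r,\ |c-u_j|^{\frac1{m_j}}+\ep^{\frac1{m_j+2}}\Big\},\qquad \rho_j=\big(|y-y_j|^2+\ell_j^2\big)^{1/2},
\end{equation}
and
\[
\rho=1+\sum_j\zeta_j(\rho_j-1),\qquad a=1+\sum_j\zeta_j(\rho_j^{m_j-2}-1),\qquad b=a\rho^2,\qquad \Theta=\ep^{1/3}(b/\rho)^{2/3}.
\]
Thus $b=\rho^{m_j}$ near $y_j$, and $\rho\simeq a\simeq1$ away from the critical points. From \eqref{order} and $\ell_j\ge\ep^{1/(m_j+2)}$ we get
\begin{equation}\label{weights}
\begin{gathered}
|\rho'|\lesssim1,\qquad \rho|a'|+\rho^2|a''|\lesssim a,\qquad \rho^n|u^{(n)}|\lesssim b\quad(n=1,2,3),\\
\ep\lesssim b\rho^2,\qquad a\gtrsim a_*,\qquad \Theta\gtrsim\lambda .
\end{gathered}
\end{equation}
Define two norms on $H^1(\T)$, both depending on $c$:
\[
\|g\|_Y^2=\int\frac{|g|^2+\rho^2|g'|^2}{b},\qquad \|\psi\|_X^2=\int a\big(|\psi'|^2+(k^2+\rho^{-2})|\psi|^2\big).
\]
Let $\|w\|_{Y^*}=\sup\{|(w,g)|:\|g\|_Y\le1\}$. By \eqref{weights},
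\begin{equation}\label{mult}
\|u''\psi\|_Y+\|a\psi\|_Y\lesssim\|\psi\|_X .
\end{equation}

We now state the two resolvent estimates. The first concerns the passive scalar operator.

\begin{pro}\label{passive}
Let $\ep$ be small, depending on $u$, and let $\Im c\ge0$. Then $H-c$ is invertible, and $w=R(c)g$ satisfies
\begin{align}
\ep\|w'\|^2+(\lambda+\Im c)\|w\|^2&\lesssim\lambda^{-1}\|g\|^2,\label{P1}\\
\|w\|_{Y^*}^2+\ep\|w'\|^2+\int(\Theta+\Im c)|w|^2&\lesssim\|g\|_Y^2 .\label{P2}
\end{align}
Moreover, uniformly in $\sigma>0$,
\begin{equation}\label{P3}
\int_\R\|R(s+i\sigma)g\|_{Y^*}^2\,ds\lesssim\|g\|^2,
\end{equation}
where the norm under the integral is the one attached to $c=s+i\sigma$.
\end{pro}

The second includes the nonlocal term.

\begin{pro}\label{main}
There are $k_0,\ep_0,C>0$, depending only on $u$, such that
\begin{equation}\label{LAP}
\|\psi\|_X\le C\|\Delta_k\psi-R(c)(u''\psi)\|_{Y^*}\qquad\text{for all }\psi\in H^1(\T)
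\end{equation}
whenever $k\ge k_0$, $\ep\le\ep_0$ and $\Im c\ge\ep k^2$. The same holds for any fixed $k>0$ satisfying $(S_k)$, with $\ep_0$ and $C$ depending also on $k$.
\end{pro}

Only finitely many wave numbers lie below $k_0$. Under the assumptions of Theorem \ref{thm1}, we can therefore choose $\nu_0$ so that \eqref{LAP} holds with one constant for all $k>0$ in $\frac{2\pi}L\Z$ and all $\nu\le\nu_0$. This gives a space-time estimate.

\begin{lem}\label{ST}
Let $f=(f_1,f_2)\in L^2((0,\infty)\times\T)$ and $\dv_kf=ikf_1+\pa_yf_2$. If $\pa_\tau w+Aw=\dv_kf$, $w(0)=F$ and $\psi=\Delta_k^{-1}w$, then
\[
\sup_{\tau\ge0}\|w\|^2+(\lambda+\sigma)\int_0^\infty\|w\|^2d\tau+\int_0^\infty\!\!\int a_*(|\psi'|^2+k^2|\psi|^2)\,dy\,d\tau\lesssim \mathcal N^2,
\]
where $\mathcal N^2=\|F\|^2+\ep^{-1}\int_0^\infty\|f\|^2d\tau$.
\end{lem}

\begin{proof}
Write $\wt w(s)=\int_0^\infty e^{is\tau}w\,d\tau$, $c=s+i\sigma$ and $R=R(c)$.

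\noindent\textbf{Step \#1:} The passive part. Let $w_0$ solve $\pa_\tau w_0+(iH+\sigma)w_0=\dv_kf$ with $w_0(0)=F$. The energy identity gives
\[
\sup_\tau\|w_0\|^2+\sigma\int_0^\infty\|w_0\|^2d\tau\lesssim\mathcal N^2 .
\]
We have $\wt w_0=-iR(F+\dv_k\wt f)$. Since $\Im c=\ep k^2$, the duals of \eqref{P1} and \eqref{P2} give
\[
\lambda\|R\dv_k\wt f\|^2+\|R\dv_k\wt f\|_{Y^*}^2\lesssim\ep^{-1}\|\wt f\|^2 .
\]
The operator $iH=-\ep\pa_y^2+iu$ is m-accretive. By \eqref{P1} and Theorem \ref{GP}, its semigroup decays at a rate $\gtrsim\lambda$, so $\lambda\int\|RF\|^2ds\lesssim\|F\|^2$ by Plancherel's theorem. Together with \eqref{P3}, this yields
\begin{equation}\label{w0}
\int_\R\big(\lambda\|\wt w_0\|^2+\|\wt w_0\|_{Y^*}^2\big)ds\lesssim\mathcal N^2 .
\end{equation}

\noindent\textbf{Step \#2:} The correction. By \eqref{LAP}, the operator $A$ has no eigenvalue with nonpositive real part. It has compact resolvent, and $-A$ generates an analytic semigroup. Hence this semigroup is exponentially stable for fixed $\ep$ and $k$, and we may transform the equation in time. We obtain
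\[
\Delta_k\wt\psi=\wt w=\wt w_0+R(u''\wt\psi).
\]
Estimates \eqref{LAP} and \eqref{w0} give $\int\|\wt\psi\|_X^2ds\lesssim\mathcal N^2$. This bounds the third term in the lemma, because $a\gtrsim a_*$. By \eqref{P2} and \eqref{mult},
\[
(\lambda+\sigma)\int\|\wt w-\wt w_0\|^2ds\lesssim\mathcal N^2,
\]
which bounds the second term. Finally, for $g\in L^2$, estimate \eqref{P3} gives
\[
\int|(\wt w-\wt w_0,g)|\,ds\le\int\|u''\wt\psi\|_Y\|Rg\|_{Y^*}\,ds\lesssim\mathcal N\|g\| .
\]
By Fourier inversion, $\|w(\tau)-w_0(\tau)\|\lesssim\mathcal N$ for every $\tau$.
\end{proof}

In the original variables, the lemma says that the solution of \eqref{mode} with the added force $\dv_kf$ satisfies
\begin{equation}\label{ST2}
\sup_t\|\wh\omega_k\|^2+d_k\int_0^\infty\|\wh\omega_k\|^2dt+|k|\int_0^\infty\|a_*^{1/2}\wh\bv_k\|^2dt\lesssim\|\wh\omega_k(0)\|^2+\frac1\nu\int_0^\infty\|f\|^2dt .
\end{equation}
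We also use an elementary fact. Suppose $h\ge0$ and
\begin{equation}\label{iter}
h(t)+d\int_s^th\le Ch(s)\qquad\text{for all }0\le s\le t .
\end{equation}
Then $(t-s)h(t)\le C\int_s^th\le C^2d^{-1}h(s)$. So $h$ is at least halved over each interval of length $2C^2/d$, and $h(t)\lesssim e^{-\delta dt}h(0)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $f=0$ in \eqref{ST2}. This gives \eqref{ID}. It also gives \eqref{iter} with $h=\|\wh\omega_k\|^2$ and $d=d_k$, and hence \eqref{ED}.

For sharpness, choose $j$ with $m_j=m$, and set $\ell=\min\{\ep^{1/(m+2)},1/k\}$. Fix a nonzero $\phi\in C_c^\infty(-1,1)$ and let $F=\Delta_k[\phi((y-y_j)/\ell)]$. Then $\|F\|\simeq\ell^{-3/2}$, and \eqref{order} gives
\[
\|(A-iu_j)F\|\lesssim(\ep\ell^{-2}+\ell^m)\|F\|\lesssim(\lambda+\sigma)\|F\| .
\]
The semigroup is uniformly bounded, so $\|e^{-\tau(A-iu_j)}F-F\|\lesssim\tau(\lambda+\sigma)\|F\|=d_kt\|F\|$. This proves the last assertion.
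\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By the standard two-dimensional theory, the solution is global and lies in $C_tL^2\cap L^2_{t,\mathrm{loc}}H^1$. The field $\langle\bv\rangle\langle\omega\rangle$ is divergence free. Hence the right side of \eqref{NS} is $\nabla\cdot f$, with $f=-\bv_{\ne}\omega-\langle\bv\rangle\omega_{\ne}$.

Put $d=\nu^{m/(m+2)}$. We have $\|\langle\bv\rangle\|_\infty\lesssim\|\omega\|$ and $\|\wh\bv_k\|_\infty\lesssim|k|^{-1/2}\|\wh\omega_k\|$. Also $\sum_{k\ne0}(|k|d_k)^{-1}\lesssim d^{-1}$. The Cauchy--Schwarz inequality therefore gives
\[
\|f\|^2\lesssim d^{-1}\|\omega\|^2\sum_{k\ne0}d_k\|\wh\omega_k\|^2 .
\]
Let $M(t)=\sup_{[0,t]}\|\omega\|$ and $\mathcal E(s,t)=\sup_{[s,t]}\|\omega_{\ne}\|^2+\int_s^t\sum_{k\neq0}d_k\|\wh\omega_k\|^2$. Apply \eqref{ST2} from time $s$, with $f$ set to zero after time $t$, and sum over $k$. For $\langle\omega\rangle$ use the energy identity of the forced heat equation. We obtain
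\[
\mathcal E(s,t)\lesssim\|\omega_{\ne}(s)\|^2+\frac{M(t)^2}{\nu d}\mathcal E(s,t),\qquad
\sup_{[0,t]}\|\langle\omega\rangle\|^2\lesssim\|\omega(0)\|^2+\frac{M(t)^2}{\nu d}\mathcal E(0,t).
\]
As long as $M(t)^2/(\nu d)$ is below a small constant, these imply $\mathcal E(s,t)\lesssim\|\omega_{\ne}(s)\|^2$ and $M(t)\lesssim\|\omega(0)\|$. Since $(\nu d)^{1/2}=\nu^{(m+1)/(m+2)}$, a continuity argument shows that this holds for all $t$ if $\delta$ is small. Now \eqref{iter} applies to $h=\|\omega_{\ne}\|^2$.
\end{proof}

\section{Proof of Proposition \ref{passive}}\label{sec3}
Constants in this section depend only on $u$. Let $w\in H^2(\T)$ solve
\begin{equation}\label{res}
i\ep w''+(u-c)w=g,\qquad \Im c\ge0 .
\end{equation}
Multiplying by $\bar w$ and taking the imaginary part gives
\begin{equation}\label{energy}
\ep\|w'\|^2+\Im c\,\|w\|^2\le|(w,\bar g)| .
\end{equation}

We localize on the scale $\rho$. Let $\vartheta>0$ be a small constant, to be fixed below. A \emph{block} is an interval $Q=\{|y-y_Q|<s_Q\}$ with arbitrary center $y_Q$ and with $s_Q=\vartheta\rho(y_Q)$. By \eqref{weights}, all the weights are comparable to constants on a block. Put $b_Q=b(y_Q)$, write $y=y_Q+s_Qz$ with $z\in I=(-1,1)$, and set
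\[
U=\frac{u-c}{b_Q},\qquad \ep_Q=\frac{\ep}{b_Qs_Q^2},\qquad W=(b_Qs_Q)^{1/2}w,\qquad G=\Big(\frac{s_Q}{b_Q}\Big)^{1/2}g .
\]
Then \eqref{res} becomes
\begin{equation}\label{loc}
i\ep_QW''+UW=G\qquad\text{on }I .
\end{equation}
Here $\ep_Q\lesssim1$, $\|U'\|_{C^2}\lesssim1$, and $\Im U$ is a nonpositive constant. With $\mu=\ep_Q^{1/3}$, we have
\begin{equation}\label{dict}
\begin{gathered}
D^2:=\ep_Q\|W'\|^2=\ep\int_Q|w'|^2,\qquad \mu\|W\|^2\simeq\int_Q\Theta|w|^2,\\
\|G\|_{H^1}^2\simeq\int_Q\frac{|g|^2+\rho^2|g'|^2}b,\qquad \mu^{-1}\|G\|^2\simeq\int_Q\frac{|g|^2}\Theta .
\end{gathered}
\end{equation}

\begin{lem}\label{cases}
There are $\vartheta,\eta>0$ such that every block satisfies at least one of the following:
\[
\text{a) } |U|\ge\eta\text{ on }I;\qquad \text{b) } |U'|\ge\eta\text{ on }I;\qquad \text{c) } \ep_Q\ge\eta\text{ and }\sup_I|U|\ge\eta .
\]
\end{lem}

\begin{proof}
We claim that, for some $\eta_0>0$,
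\[
|u-c|+\rho|u'|+\ep\rho^{-2}\ge\eta_0b\qquad\text{on }\T .
\]
Fix a small $\eta_1>0$. Outside the intervals $|y-y_j|\le\eta_1\ell_j$ we have $\rho|u'|\gtrsim b$. Inside such an interval $\rho\simeq\ell_j$, and by \eqref{ell} either $\ep\ge(\ell_j/2)^{m_j+2}$ or $|c-u_j|\ge(\ell_j/2)^{m_j}$. In the first case $\ep\rho^{-2}\gtrsim b$. In the second case $|u-c|\gtrsim b$, provided $\eta_1$ is small. This proves the claim.

At $y_Q$, one of the three terms is at least $\eta_0b_Q/3$. Choose $\vartheta$ so small that $u$ and $\rho(y_Q)u'$ vary by less than $\eta_0b_Q/6$ on $Q$. This gives a), b), or the first half of c). Finally, $|u'|\simeq|y-y_j|^{m_j-1}$ near $y_j$ implies $\sup_I|U'|\gtrsim1$ on every block. Since $U''$ is bounded, $\sup_I|U|\gtrsim1$.
\end{proof}

The next lemma is the local form of the argument in \cite{He}. Where $U$ is not small we divide by it, and across the remaining layer we use the dissipation.

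\begin{lem}\label{L2}
Solutions of \eqref{loc} satisfy $\mu\|W\|^2\lesssim D^2+\min\{\|G\|_{H^1}^2,\ \mu^{-1}\|G\|^2\}$.
\end{lem}

\begin{proof}
Divide $I$ into equal intervals $J$ of length $\simeq\mu$. In case c) take only $J=I$. Let $M_J=\sup_J|U|$. Then
\[
M_J\gtrsim\mu,\qquad \sum_J(\mu/M_J)^2\lesssim1 .
\]
This is clear in cases a) and c). In case b) it follows from $M_J\gtrsim\mu+\dist(z_0,J)$, where $z_0\in\bar I$ minimizes $|U|$.

Since $|U'|\lesssim1$, each $J$ contains an interval of length $\simeq\mu$ on which $|U|\ge M_J/2$. Choose $\chi\ge0$ supported there, with $\int\chi=1$, $\chi\lesssim\mu^{-1}$ and $|\chi'|\lesssim\mu^{-2}$. Testing \eqref{loc} with $\chi/U$ gives
\[
\int\chi W=\int\frac{\chi G}U+i\ep_Q\int W'\Big(\frac\chi U\Big)' .
\]
We have $|(\chi/U)'|\lesssim\mu^{-3}$, and $|W-\int\chi W|\lesssim\mu^{1/2}\|W'\|_{L^2(J)}$ on $J$. Therefore
\[
\mu\|W\|_{L^2(J)}^2\lesssim\ep_Q\|W'\|_{L^2(J)}^2+\Big(\frac\mu{M_J}\Big)^2\Big(\frac1\mu\int_J|G|\Big)^2 .
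\]
The last factor is bounded both by $C\|G\|_{H^1}^2$ and by $C\mu^{-1}\|G\|_{L^2(J)}^2$. Sum over $J$.
\end{proof}

Next we estimate $W$ in $H^{-1}$ and identify its limits.

\begin{lem}\label{weak}
Solutions of \eqref{loc} satisfy
\begin{equation}\label{Hm1}
\|W\|_{H^{-1}(I)}\lesssim\|G\|_{H^1}+D .
\end{equation}
If $|U|\gtrsim1$ on $I$, then
\begin{equation}\label{ell-block}
\|W-G/U\|_{H^{-1}(I)}\lesssim\ep_Q^{1/2}D .
\end{equation}
Consider a sequence of blocks and solutions such that $U_n\to U$ in $C^2$, $\ep_{Q_n}\to\ep_*$, $G_n\rightharpoonup G$ in $H^1$, and $D_n$ is bounded. Then a subsequence of $W_n$ converges strongly in $H^{-1}(I)$. Its limit satisfies $i\ep_*W''+UW=G$ if $\ep_*>0$, and $W=G/(U-i0)$ if $\ep_*=0$.
\end{lem}

\begin{proof}
Let $\varphi\in H^1_0(I)$ and $\mathcal M=\|G\|_{H^1}+D$. Testing \eqref{loc} with $\varphi/U$ gives \eqref{ell-block}, and hence \eqref{Hm1} in case a). In case c), Lemma \ref{L2} gives $\|W\|\lesssim\mathcal M$.

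\noindent\textbf{Step \#1:} Case b). For $\Im\zeta\le0$ let
\[
\mathcal A(\zeta)=i\int_0^\infty e^{-it\zeta-t^3/3}\,dt .
\]
Integration by parts shows that $i\mathcal A''+\zeta\mathcal A=1$ and $|\mathcal A|+|\mathcal A'|+|\zeta\mathcal A''|\lesssim1$. Let $z_0\in\bar I$ minimize $|U|$, so that $|z-z_0|\lesssim|U(z)|$. Put $\beta=U'(z_0)$, $\mu_0=(\ep_Q\beta^2)^{1/3}\simeq\mu$, and
\begin{equation}\label{h}
h=\mu_0^{-1}\mathcal A(U/\mu_0)=i\int_0^\infty e^{-itU-\mu_0^3t^3/3}\,dt .
\end{equation}
Then $|h|\lesssim\mu^{-1}$, $|h'|\lesssim\mu^{-2}$, and $i\ep_Qh''+Uh=1+\mathcal R$, where
\[
\mathcal R=i\Big(\frac{U'^2}{\beta^2}-1\Big)\mathcal A''(U/\mu_0)+i\ep_Q\mu_0^{-2}U''\mathcal A'(U/\mu_0).
\]
Since $|U'^2-\beta^2|\lesssim|z-z_0|\lesssim|U|$, we have $|\mathcal R|\lesssim\mu$. Testing \eqref{loc} with $h\varphi$ gives
\[
\int hG\varphi=\int W\varphi(1+\mathcal R)+i\ep_Q\int\varphi'(Wh'-W'h).
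\]
By Lemma \ref{L2}, $\|W\|\lesssim\mu^{-1/2}\mathcal M$. Also $\|W'\|\le\mu^{-3/2}\mathcal M$. Hence
\begin{equation}\label{approx}
\|W-hG\|_{H^{-1}}\lesssim\mu^{1/2}\mathcal M .
\end{equation}

Take $\Re U$ as a new variable, and recall that $\Im U\le0$. Plancherel's theorem gives
\[
\int_0^\infty(1+t^2)\Big|\int_I\varphi e^{-itU}dz\Big|^2dt\lesssim\|\varphi\|_{H^1}^2 .
\]
So $\|h\|_{H^{-1}}\lesssim1$, and the part $t\ge T$ of the integral \eqref{h} has $H^{-1}$ norm $O(T^{-1/2})$. Since $\|hG\|_{H^{-1}}\lesssim\|h\|_{H^{-1}}\|G\|_{H^1}$, estimate \eqref{Hm1} follows from \eqref{approx}.

\noindent\textbf{Step \#2:} Limits. If $\ep_*>0$, then $W_n$ is bounded in $H^1$ by Lemma \ref{L2}, and we pass to the limit in \eqref{loc}. If $\ep_*=0$, we may assume that all the blocks are in case a), or all are in case b). In case a), use \eqref{ell-block}.

In case b), the tail bound above shows that
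\[
h_n\to h_\infty:=i\int_0^\infty e^{-itU}dt=(U-i0)^{-1}\qquad\text{in }H^{-1}(I).
\]
Multiplication by $h_\infty$ is compact from $H^1$ to $H^{-1}$, because it is a norm limit of multiplications by smooth functions. Thus $h_nG_n\to h_\infty G$ in $H^{-1}$, and \eqref{approx} completes the proof.
\end{proof}

Since $\rho$ is Lipschitz, we can cover $\T$ by blocks with bounded overlap and choose a partition of unity $\sum_Q\xi_Q=1$, with $0\le\xi_Q\in C_c^\infty(Q)$ and $|\xi_Q'|\lesssim\rho^{-1}$. For $\varphi\in H^1(\T)$, put $\Phi_Q=(s_Q/b_Q)^{1/2}\xi_Q\varphi$. Then
\begin{equation}\label{pair}
(w,\xi_Q\varphi)=\int_IW\Phi_Q\,dz,\qquad \sum_Q\|\Phi_Q\|_{H^1(I)}^2\lesssim\|\varphi\|_Y^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{passive}]
\textbf{Step \#1:} Estimates for fixed $c$. Sum Lemma \ref{L2} and \eqref{Hm1} over the cover, using \eqref{dict}, \eqref{pair} and $\Theta\gtrsim\lambda$. This gives
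\[
\lambda\|w\|^2\lesssim\ep\|w'\|^2+\lambda^{-1}\|g\|^2,\qquad \|w\|_{Y^*}^2+\int\Theta|w|^2\lesssim\ep\|w'\|^2+\|g\|_Y^2 .
\]
The right side of \eqref{energy} is at most $\|w\|\|g\|$, and also at most $\|w\|_{Y^*}\|g\|_Y$. Young's inequality now gives \eqref{P1} and \eqref{P2}. In particular $H-c$ is injective. It is Fredholm of index zero, so it is invertible.

\noindent\textbf{Step \#2:} Estimate \eqref{P3} in a fixed norm. Let $Y_0$ be defined like $Y$, with $\ell_j$ replaced by $\ell_j^0=\ep^{1/(m_j+2)}$. It does not depend on $c$. Since $\ell_j^0\le\ell_j$ and $m_j\ge2$, we have $\|\cdot\|_Y\lesssim\|\cdot\|_{Y_0}$. By \eqref{P2}, the maps $R(c):Y_0\to Y_0^*$ are uniformly bounded.

Define a bounded operator $B$ on $L^2$ by $\langle Bf,\varphi\rangle_{Y_0}=\int f\bar\varphi$ for all $\varphi\in H^1$. Then $\|Bf\|_{Y_0}=\|f\|_{Y_0^*}$ and $\int f\,\overline{Bf}=\|f\|_{Y_0^*}^2$. Let $\theta$ solve
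\[
\pa_\tau\theta+(iH+\sigma+B)\theta=0,\qquad \theta(0)=g .
\]
The energy identity gives $\int_0^\infty\|\theta\|_{Y_0^*}^2d\tau\le\frac12\|g\|^2$. Transforming in time, with $c=s+i\sigma$, we find
\[
w:=R(c)g=i\wt\theta+R(c)B\wt\theta .
\]
Hence $\|w\|_{Y_0^*}\lesssim\|\wt\theta\|_{Y_0^*}$. We apply Plancherel's theorem to $\theta$, and also to the energy identity for $e^{-\tau(iH+\sigma)}g$. The result is
\begin{equation}\label{fixed}
\int_\R\big(\|w\|_{Y_0^*}^2+\ep\|w'\|^2\big)ds\lesssim\|g\|^2 .
\end{equation}

\noindent\textbf{Step \#3:} From $Y_0^*$ to $Y^*$. Let $\|\varphi\|_Y\le1$. If $|c-u_j|^{1/m_j}<\ell_j^0$, the two sets of weights are comparable near $y_j$. For each remaining $j$, there is a small fixed $\eta_1>0$ such that
\[
|u-c|\ge\tfrac12|c-u_j|\gtrsim\ell_j^{m_j}\qquad\text{for }|y-y_j|\le\eta_1\ell_j .
\]
Let $\varphi_j$ be the product of $\varphi$ with a rescaled cutoff, supported in this interval and equal to $1$ on its middle half. Then $\|\varphi-\sum\varphi_j\|_{Y_0}\lesssim1$, and
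\[
\|\varphi_j\|_\infty^2\lesssim\ell_j^{m_j-1},\qquad \Big\|\Big(\frac{\varphi_j}{u-c}\Big)'\Big\|^2\lesssim\ell_j^{-m_j-2}\le\ep^{-1}.
\]
Testing \eqref{res} with $\varphi_j/(u-c)$, we conclude that
\[
\|w\|_{Y^*}^2\lesssim\|w\|_{Y_0^*}^2+\ep\|w'\|^2+\sum_jT_j,\qquad T_j=\frac{\ell_j^{m_j-1}}{|c-u_j|^2}\Big(\int_{|y-y_j|\le\ell_j}|g|\Big)^2 .
\]
The sum is over the remaining $j$ only. For these, $\ell_j\simeq\min\{1,|c-u_j|^{1/m_j}\}$.

We integrate $T_j$ in $s$ over three ranges. Where $|c-u_j|\ge1$, we use $T_j\lesssim|c-u_j|^{-2}\|g\|^2$. Where $|s-u_j|\le\sigma$, we use $T_j\lesssim\sigma^{-1}\|g\|^2$. Both contributions are $O(\|g\|^2)$. In the last range $|c-u_j|\simeq|s-u_j|$. Substituting $|s-u_j|=t^{m_j}$ bounds the contribution by a multiple of
\[
\int_0^1\Big(\frac1t\int_{|y-y_j|\le Ct}|g|\Big)^2dt\lesssim\|g\|^2,
\]
by Hardy's inequality. Together with \eqref{fixed}, this proves \eqref{P3}.
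\end{proof}

\section{Proof of Proposition \ref{main}}\label{sec4}
We first show that the equation obtained by blowing up a critical point has only the zero solution.

\begin{lem}\label{Liouville}
Let $V(z)=\alpha z^p$, where $\alpha\in\R\setminus\{0\}$ and $p\ge2$ is an integer. Let $\ep_*,\kappa\ge0$ and $\gamma\in\mathbb C$ satisfy $\Im\gamma\ge\ep_*\kappa^2$ and $(\ep_*,\gamma)\ne(0,0)$. Suppose that $\Psi'$, $\Psi/\langle z\rangle$ and $\kappa\Psi$ belong to $L^2(\R)$, and put $W=\Psi''-\kappa^2\Psi$. Assume that either
\begin{equation}\label{model1}
\ep_*>0,\qquad W\in H^1(\R),\qquad i\ep_*W''+(V-\gamma)W=V''\Psi,
\end{equation}
or
\begin{equation}\label{model2}
\ep_*=0,\qquad W=\frac{V''\Psi}{V-\gamma-i0}.
\end{equation}
Then $\Psi=0$.
\end{lem}

\begin{proof}
Let $\chi(z)=\chi_1(z/S)$, where $0\le\chi_1\in C_c^\infty(\R)$ equals $1$ near $0$. Terms $o(1)$ refer to $S\to\infty$. Put $E=\int|\Psi'|^2+\kappa^2|\Psi|^2$. The assumptions on $\Psi$ give $\int|\chi'\Psi'\Psi|\to0$, so
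\begin{equation}\label{E}
(W,\chi\bar\Psi)=-E+o(1).
\end{equation}

\noindent\textbf{Step \#1:} The case $\ep_*>0$ or $\Im\gamma>0$. Here $W$ and $\Psi$ are smooth. Let
\[
q=\frac V{V''}=\theta z^2,\qquad \theta=\frac1{p(p-1)}\le\frac12 .
\]
The equation reads
\[
i\ep_*W''-\gamma W+V''(qW-\Psi)=0 .
\]
Multiply it by Arnold's multiplier $\chi(q\bar W-\bar\Psi)$, integrate, and take the imaginary part. The term with $V''$ is real and drops out, whatever the sign of $V''$. By \eqref{E},
\[
\ep_*\Re\int\chi W''(q\bar W-\bar\Psi)=\Im\gamma\Big(\int\chi q|W|^2+E\Big)+o(1).
\]
If $\ep_*>0$, then $W\in L^2$, and integration by parts gives
\begin{align*}
\Re\int\chi qW''\bar W&=-\int\chi q|W'|^2+\frac12\int(\chi q)''|W|^2=-\int\chi q|W'|^2+\theta\int\chi|W|^2+o(1),\\
\int\chi W''\bar\Psi&=\int W(\chi\bar\Psi)''=\int\chi|W|^2-\kappa^2E+o(1).
\end{align*}
In both cases we arrive at
\[
\ep_*\int\chi\big(q|W'|^2+(1-\theta)|W|^2\big)+\Im\gamma\int\chi q|W|^2+(\Im\gamma-\ep_*\kappa^2)E=o(1).
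\]
All the terms on the left are nonnegative. Hence $W=0$, and the equation gives $V''\Psi=0$.

\noindent\textbf{Step \#2:} The case $\ep_*=0$ and $\gamma\in\R\setminus\{0\}$. Suppose first that $V-\gamma$ has no real zero. Then $p$ is even and $V''/(V-\gamma)>0$ for $z\ne0$. So \eqref{model2} and \eqref{E} give $\Psi=0$.

Otherwise the zeros $z_*$ of $V-\gamma$ are simple, and the imaginary part of \eqref{E} gives
\[
\sum_{z_*}\frac{V''(z_*)}{|V'(z_*)|}|\Psi(z_*)|^2=0 .
\]
Each $V''(z_*)=\gamma/q(z_*)$ has the sign of $\gamma$. Hence $\Psi$ vanishes at every $z_*$. By Hardy's inequality $W\in L^2_{\mathrm{loc}}$, so $\Psi\in C^1$.

Fix a zero $z_*$. On the half-line $z/z_*>1$ we have
\[
\frac{V''}{V-\gamma}=\frac{p(p-1)}{z^2\,(1-(z_*/z)^p)}>0 .
\]
Testing \eqref{model2} with $\chi\bar\Psi$ on this half-line shows that $\Psi=0$ there. In particular $\Psi'(z_*)=0$. Near any zero $z_*$,
\[
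|\Psi''(z)|\lesssim\frac{|\Psi(z)|}{|z-z_*|}\le\sup_{\text{between }z_*\text{ and }z}|\Psi'| .
\]
So zero Cauchy data at $z_*$ force $\Psi$ to vanish near $z_*$. Away from the zeros the equation is a regular linear ODE. It follows that $\Psi=0$ on $\R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose the proposition fails. Then there are sequences $\ep_n\to0$, $k_n$, $c_n$ and $\psi_n$, with $\Im c_n\ge\ep_nk_n^2$, such that
\begin{equation}\label{seq}
\|\psi_n\|_X=1,\qquad \Delta_{k_n}\psi_n=w_n+f_n,\qquad w_n=R(c_n)(u''\psi_n),\qquad \|f_n\|_{Y^*}\to0 .
\end{equation}
Moreover, either $k_n\to\infty$, or $k_n=k$ is fixed and $(S_k)$ holds. We pass to subsequences freely, and we omit the index $n$ from the weights. By \eqref{P2} and \eqref{mult},
\begin{equation}\label{bounds}
\|u''\psi_n\|_Y^2+\ep_n\|w_n'\|^2+\int\Theta|w_n|^2\lesssim1 .
\end{equation}

If $|c_n|\to\infty$, the weights $a,b,\rho$ are comparable to $1$. The distance from $c_n$ to the numerical range of $H$ tends to infinity, so $\|w_n\|\to0$. Testing \eqref{seq} with $\bar\psi_n$ gives $\|\psi_n\|_X\to0$, which is impossible.

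So we may assume $c_n\to c$. Let $\mathcal J=\{j:u_j=c\}$. Then $\ell_j\to0$ for $j\in\mathcal J$, and the other $\ell_j$ have positive limits. Since $c_n$ is bounded, $|u-c_n|\lesssim b$. Together with \eqref{bounds}, this shows that the last part of Lemma \ref{weak} applies to $w_n$ on any sequence of blocks, along a subsequence.

\noindent\textbf{Step \#1:} The outer limit. We may assume $\psi_n\rightharpoonup\psi$ in $H^1_{\mathrm{loc}}(\T\setminus Z_c)$. We claim that $\psi=0$. If $k_n\to\infty$, this follows from $\int ak_n^2|\psi_n|^2\le1$.

Let $k_n=k$. On a block with a fixed center outside $Z_c$ we have $\ep_Q\to0$. By Lemma \ref{weak}, $\psi$ solves \eqref{Ray}. For $j\in\mathcal J$, Fatou's lemma shows that $|y-y_j|^{m_j-4}|\psi|^2$ is integrable near $y_j$. There the equation has the form
\[
\psi''=\Big(\frac{m_j(m_j-1)}{(y-y_j)^2}+O(|y-y_j|^{-1})\Big)\psi .
\]
This is a regular singular point. On each side of it there is a basis of solutions which, together with their first derivatives, behave like $|y-y_j|^{m_j}$ and $|y-y_j|^{1-m_j}$. The integrability condition excludes the second solution. Hence $\psi$ extends to a function in $H^1(\T)$ vanishing on $Z_c$, and $(S_k)$ gives $\psi=0$.

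\noindent\textbf{Step \#2:} The inner limits. Fix $j\in\mathcal J$, and write $p=m_j$ and $\ell=\ell_j$. For $|z|\le r/\ell$ put
\[
\Psi_n(z)=\ell^{\frac{p-3}2}\psi_n(y_j+\ell z),\qquad W_n(z)=\ell^{\frac{p+1}2}w_n(y_j+\ell z),\qquad \kappa_n=k_n\ell .
\]
The normalization in \eqref{seq} gives
\begin{equation}\label{inner}
\int_{|z|\le r/\ell}\langle z\rangle^{p-2}\Big(|\Psi_n'|^2+\big(\kappa_n^2+\langle z\rangle^{-2}\big)|\Psi_n|^2\Big)dz\le1 .
\end{equation}
So we may assume $\Psi_n\rightharpoonup\Psi$ in $H^1_{\mathrm{loc}}(\R)$. We claim that $\Psi=0$. This is clear if $\kappa_n\to\infty$. Otherwise we may assume
\[
\kappa_n\to\kappa,\qquad \ep_n\ell^{-p-2}\to\ep_*,\qquad (c_n-u_j)\ell^{-p}\to\gamma .
\]
Then $\Im\gamma\ge\ep_*\kappa^2$, and $|\gamma|^{1/p}+\ep_*^{1/(p+2)}=1$ by \eqref{ell}. The rescaled profiles $\ell^{-p}(u(y_j+\ell z)-u_j)$ converge to $V=\alpha_jz^p$ in $C^3_{\mathrm{loc}}$.

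By \eqref{seq}, $W_n$ converges to $W=\Psi''-\kappa^2\Psi$ in distributions. Apply Lemma \ref{weak} on the blocks centered at $y_j+\ell z_0$, for each $z_0\in\R$. It shows that $W$ solves the equation in \eqref{model1} or \eqref{model2}. If $\ep_*>0$, then \eqref{bounds} bounds $W_n$ in $H^1(|z|\le r/\ell)$, so $W\in H^1(\R)$. The assumptions on $\Psi$ in Lemma \ref{Liouville} follow from \eqref{inner}. That lemma gives $\Psi=0$.

\noindent\textbf{Step \#3:} The intermediate scales. Test \eqref{seq} with $a\bar\psi_n$ and take the real part. By \eqref{mult},
\[
\int a\big(|\psi_n'|^2+k_n^2|\psi_n|^2\big)-\frac12\int a''|\psi_n|^2+\Re(w_n,a\bar\psi_n)\to0 .
\]
In terms of the partition of unity of Section \ref{sec3}, this says that
\begin{equation}\label{sum}
1+\sum_QT_Q\to0,\qquad T_Q=\Re(w_n,\xi_Qa\bar\psi_n)-\int\xi_Q\Big(\frac{a''}2+\frac a{\rho^2}\Big)|\psi_n|^2 .
\end{equation}

Fix a large $K$. Call a block \emph{intermediate} if it is contained in $\{K\ell_j\le|y-y_j|\le1/K\}$ for some $j\in\mathcal J$. On such a block $|u-c_n|\simeq b$ and $\ep_Q\lesssim K^{-4}$. With $p=m_j$, we also have there
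\[
\frac{\rho^2u''}{u-c_n}=p(p-1)+O(K^{-1}),\qquad \frac{\rho^2a''}a=(p-2)(p-3)+O(K^{-1}).
\]
Now $p(p-1)-\frac12(p-2)(p-3)\ge2$ for every $p\ge2$. So if $K$ is large,
\[
\Re\frac{au''}{u-c_n}-\frac{a''}2-\frac a{\rho^2}\ge0\qquad\text{on intermediate blocks.}
\]
By \eqref{ell-block}, we may replace $w_n$ by $u''\psi_n/(u-c_n)$ in these $T_Q$. By \eqref{pair}, \eqref{bounds} and the Cauchy--Schwarz inequality, the total error is $O(K^{-2})$. Hence
\[
\sum_{Q\text{ intermediate}}T_Q\ge-CK^{-2},
\]
with $C$ independent of $K$ and $n$.

For fixed $K$, the number of remaining blocks is bounded independently of $n$. Each of them lies either at distance $\gtrsim1/K$ from $Z_c$, or within distance $CK\ell_j$ of some $y_j\in Z_c$. Consider the test function $\Phi_Q$ in \eqref{pair} associated with $\varphi=a\bar\psi_n$. By Steps \#1 and \#2, it tends to zero weakly in $H^1_0(I)$ on each of these blocks. By Lemma \ref{weak}, the rescaled $w_n$ converges strongly in $H^{-1}(I)$. So the first term of $T_Q$ tends to zero. The second term tends to zero by Steps \#1 and \#2 and Rellich's theorem.

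Therefore \eqref{sum} gives $1\le CK^{-2}$. For large $K$ this is a contradiction, and the proposition is proved.
\end{proof}

\end{document}
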